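\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{algo}{Algorithm InversionSort}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that InversionSort is Almost Instance-Optimal\\ for Generalized Nuts and Bolts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{bipartite sorting} we are given $N$ nuts and bolts, with no promise of matching pairs, and must deduce the outcomes of all nut--bolt comparisons while performing as few as possible. Goswami and Jacob (APPROX 2024) showed that their algorithm InversionSort is, with high probability, within a factor $O(\log^3 N)$ of a neighborhood-based instance optimum $\OPT$. The hardest step, imported from an earlier paper, shows that enough of the algorithm's subproblems are not flooded by elements of their neighbors.

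We give a short, self-contained proof that does without this step. Next to every flooded subproblem there is one that is pivoting at a constant expected rate, so wasted searches can be charged to the cost of pivoting. For the same algorithm and the same benchmark, this gives the bound $O(\OPT\log N+N\log^2N)$, which improves the factor to $O(\log^2 N)$.
\end{abstract}

\section{Introduction}

In the nuts-and-bolts problem~\cite{rawlins}, $n$ nuts have to be paired with $n$ matching bolts, and the only available test is to try a nut on a bolt. Randomized Quicksort adapts to this setting and uses $O(n\log n)$ tests. Deterministic algorithms took more effort: Alon et al.~\cite{alon} reached $O(n\,\mathrm{polylog}\,n)$, and Koml\'os, Ma and Szemer\'edi~\cite{kms} reached $O(n\log n)$.

\medskip\noindent\textit{Generalized nuts and bolts.}
Goswami and Jacob~\cite{gj} removed the matching. There are $n$ nuts (red) and $m$ bolts (blue), and every test answers $<$ or $>$. Two nuts with no bolt between them can no longer be told apart, so the task is to find the maximal runs of one color, called \emph{stripes}, in their sorted order. They named this problem bipartite sorting.

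\medskip\noindent\textit{Why worst-case analysis says little.}
If every nut is below every bolt, all $nm$ comparisons are necessary. If the colors alternate, $O(n\log n)$ suffice. The size of the smallest certificate does not explain the difference, because a single out-of-order pair can make the certificate small and still take $\Omega(nm)$ comparisons to find. The benchmark in~\cite{gj} is therefore an algorithm that knows the instance up to a renaming of the elements or one reversed comparison. This is in the spirit of the instance optimality of Afshani, Barbay and Chan~\cite{abc}. The main theorem of~\cite{gj} says that InversionSort comes within $O(\log^3N)$ of this benchmark, where $N=n+m$.

We know of no other proof of that theorem. Jiang, Wang, Zhang and Zhang~\cite{jwzz} sort posets on complete bipartite query graphs, but bound the cost in terms of the width. Algorithms for generalized sorting, from Huang, Kannan and Khanna~\cite{hkk} to Daliri and Mackey~\cite{dm}, assume that the allowed comparisons determine a total order.

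The algorithm itself is a few lines long, while its analysis spans two papers~\cite{gj,gjitcs}. This leads to our question.
\begin{center}
\textit{Is there a direct reason why InversionSort wastes so few comparisons?}
\end{center}

\section{Our Results and Technical Overview}

We give such a reason, and it also saves a logarithmic factor.

\begin{theorem}[Instance Optimality of InversionSort]\label{thm:main}
There is a constant $c$ such that on every instance $\I$, with probability at least $1-1/N$, InversionSort performs at most
\[
c\,\bigl(\OPT(\I)\log N+N\log^2N\bigr)\;\le\;3c\,(\log N)^2\,\OPT(\I)
\]
comparisons. Here $\OPT(\I)$ is the benchmark of~\cite{gj}, recalled in Definition~\ref{def:opt}.
\end{theorem}

\noindent\textbf{The difficulty.}
InversionSort maintains a chain of pivots of alternating colors. Each pair of consecutive pivots is a subproblem, which samples random pairs until it finds one that extends the chain, and then pivots as Quicksort does. If a subproblem sampled only from the range spanned by its pivots, its search time would match a lower bound for that range. However, the algorithm cannot tell on which side of a red pivot a red element lies. A subproblem therefore also samples \emph{spill-in} from its neighbors. When the spill-in dominates, the subproblem is \emph{affected}, and its search can be much too slow.

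\medskip\noindent\textbf{The earlier proof.}
The proof in~\cite{gj} invokes an analysis from~\cite{gjitcs} of how affected subproblems are distributed in the recursion tree. It shows that, with high probability, roughly a $1/\log^2N$ fraction of the current subproblems are unaffected at all times. These then pay for the rest.

\medskip\noindent\textbf{Our proof.}
We do not need any subproblem to be unaffected. Suppose most of the red elements sampled by a subproblem are spill-in from the left. The blue stripe just below its red pivot lies above \emph{all} of this spill-in. So the left neighbor, which samples from some number $b$ of blue elements, succeeds with probability at least $1/(2b)$. A success costs it about $b$ or more pivoting comparisons. Its success probability times its pivoting cost is thus at least $1/2$, which pays for the wasted sample in the same round. This is Lemma~\ref{lem:spill}, a deterministic statement about one state of the algorithm. It remains to bound the pivoting cost, and a crude count is enough for that.

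\medskip\noindent\textbf{What is borrowed.}
The algorithm, the benchmark, both lower bounds, the notion of spill-in, the refinement tree and its layer-by-layer accounting are due to Goswami and Jacob~\cite{gj,gjitcs}. So is the use of the number of red--blue pairs to bound the height of the tree. We prove everything we need from scratch. Our height bound uses the moment method familiar from random search trees (see~\cite{devroye}), and our tail bound is the standard exponential supermartingale argument (see~\cite{freedman}). The new ingredient is charging affected subproblems to pivoting.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Problem Definitions}\label{sec:defs}

\begin{definition}[Bipartite Sorting]
There are $n\ge1$ red and $m\ge 1$ blue elements, and $N=n+m$. An \emph{instance} is a partition of them into monochromatic \emph{stripes} $S_0,\dots,S_k$ of alternating colors. We take $S_0$ to be red and $S_k$ to be blue, and allow these two stripes, but no others, to be empty. Let $\ell(z)$ be the index of the stripe containing $z$, and write $x<y$ if $\ell(x)<\ell(y)$. A \emph{comparison} of a red and a blue element costs $1$ and reveals which is smaller. The output is the sequence of stripes.
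\end{definition}

Throughout, ``between'' means strictly between in this order. A pair of elements from consecutive stripes is \emph{essential}. We let $V=\sum_i|S_i||S_{i+1}|$ be the number of essential pairs.

\begin{definition}[Intervals, Inversions, and Weights]
For $i<j$ with $j-i$ odd, the \emph{interval} $J=[i,j]$ contains the elements of $S_i\cup\dots\cup S_j$. An \emph{inversion} of $J$ is a pair $(x,y)$ in $J$ such that $x$ has the color of $S_i$, $y$ has the color of $S_j$, and $y<x$. Let $P(J)$ be the number of red--blue pairs in $J$, and let $q(J)$ be the number of inversions. The \emph{weight} of $J$ is $w(J)=P(J)/q(J)$ if $q(J)>0$, and $0$ otherwise. Intervals are \emph{non-overlapping} if their open index ranges $(i,j)$ are pairwise disjoint.
\end{definition}

Note that $q(J)=0$ exactly when $j=i+1$. Also, a red--blue pair lies in at most one member of a non-overlapping family.

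\section{Results on Bipartite Sorting}\label{sec:main}

We recall the benchmark in Section~\ref{sec:opt}, bound it from below in Section~\ref{sec:lower}, and analyze the algorithm in Section~\ref{sec:alg}.

\subsection{Defining Instance-Optimality}\label{sec:opt}

\begin{definition}[Neighborhood and OPT~\cite{gj}]\label{def:opt}
The \emph{neighborhood} $\N(\I)$ consists of the instances obtained from $\I$ either by permuting the names of the elements within each color, or by reversing the outcome of one essential pair. Let $T_A(\I')$ be the expected cost of algorithm $A$ on $\I'$. Then
\[
\OPT(\I)=\inf_A\ \max_{\I'\in\N(\I)}T_A(\I'),
\]
where $A$ ranges over the Las Vegas algorithms that are correct on all of $\N(\I)$.
\end{definition}

From now on $\I$ is fixed and $\OPT=\OPT(\I)$.

\subsection{Lower Bounds on OPT}\label{sec:lower}

\begin{lemma}[Verification]\label{lem:ver}
$\OPT\ge V\ge N-1\ge N/2$.
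\end{lemma}

\begin{proof}
Let $x\in S_i$ and $y\in S_{i+1}$. List the elements in sorted order, with $x$ last in its stripe and $y$ first in its stripe. Swapping them gives an instance in $\N(\I)$ that differs from $\I$ in this one comparison only. A correct algorithm must therefore compare $x$ with $y$ on input $\I$. Finally, the essential pairs form a connected graph on the $N\ge2$ elements.
\end{proof}

\begin{lemma}[Inversion Finding]\label{lem:inv}
Every non-overlapping family of intervals has total weight at most $6\OPT$.
\end{lemma}

\begin{proof}
Take an algorithm that is correct on $\N(\I)$ and, as in Yao's principle~\cite{yao}, fix its random bits. Run it on $\I$ with the names permuted uniformly at random within each color. We claim that if an interval $J$ has weight $w>1$, then the expected number of comparisons inside $J$ is at least $w/4$.

Condition on the stripes of all elements outside $J$. This determines every comparison that is not inside $J$, and each red--blue pair inside $J$ is now an inversion with probability $1/w$. Since $0<1/w<1$, at least two instances remain, and all remaining instances are equally likely.

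Consider the branch of the decision tree on which every comparison inside $J$ is answered ``no inversion'', and let $s=\lceil w/2\rceil$. Look at the first $s-1$ comparisons inside $J$ on this branch, or all of them if there are fewer. With probability at least $1-(s-1)/w>1/2$, none of them is an inversion. If the branch had no $s$-th comparison inside $J$, the algorithm would give one fixed output with probability more than $1/2$, and so would err on some instance. Hence it makes at least $s$ comparisons inside $J$ with probability more than $1/2$, which proves the claim.

No comparison lies inside two members of the family, so the weights larger than $1$ sum to at most $4\OPT$. Every other nonzero weight equals $1$. There are at most $N\le2\OPT$ of these, because an interval with an inversion has an element in its interior, and the interiors are disjoint.
\end{proof}

\subsection{InversionSort and its $O(\log^2N)$ guarantee}\label{sec:alg}

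\subsubsection{Description of InversionSort}

\begin{definition}[Backbone, Buckets, and Subproblems]
Introduce two artificial \emph{sentinels}, a red one of index $0$ and a blue one of index $k$, which belong to no stripe. The \emph{backbone} is an increasing sequence of \emph{representatives} of alternating colors that begins and ends with the sentinels. The \emph{bucket} $X_u$ of a representative $u$ consists of the elements off the backbone that have the color of $u$ and lie between its two backbone neighbors. (For a sentinel, the missing bound is dropped.) A \emph{subproblem} is a pair $v=(u,u')$ of consecutive representatives.
\end{definition}

\begin{algo}[\cite{gj}]
Start with the two sentinels, which form one \emph{active} subproblem. While some subproblem is active, perform the following round. The \emph{age} of a subproblem is the number of rounds in which it has been active, including the current one.
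\begin{enumerate}
\item \emph{Search.} Draw one uniformly random element from each nonempty bucket of an active subproblem. For each active $(u,u')$ with two nonempty buckets, compare the elements $x\in X_u$ and $y\in X_{u'}$ that were drawn. If $y<x$, the subproblem \emph{hits}.
\item \emph{Finish.} For each active $(u,u')$ whose age exceeds $|X_u||X_{u'}|$, compare all pairs in $X_u\times X_{u'}$. This reveals all stripes between $u$ and $u'$. Put a representative of each on the backbone and update the buckets. The subproblem, and any subproblems replacing it, become inactive.
\item \emph{Pivot.} For each $(u,u')$ that hit and is still active, insert $y$ and $x$ between $u$ and $u'$. Restore the buckets by comparing $X_u$ with $y$ and $X_{u'}$ with $x$. This \emph{splits} the subproblem into three active \emph{children} $(u,y)$, $(y,x)$ and $(x,u')$.\footnote{The pseudocode in~\cite{gj} also mentions resampling pivots. This step, from~\cite{gjitcs}, redraws one end of the pair uniformly among the elements inverted with the other end. A uniformly random inversion stays uniform under it, so it does not affect the analysis.}
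\end{enumerate}
\end{algo}

The subproblems that are ever active are the \emph{nodes} of the \emph{refinement tree}. There are $O(N)$ nodes, each active for at most $nm+1$ rounds, so the number of rounds is bounded. For $v=(u,u')$ let $J_v=[\ell(u),\ell(u')]$, and write $P_v,q_v,w_v$ for $P(J_v),q(J_v),w(J_v)$. These do not change over time. We also put $\sigma_v=|X_u|+|X_{u'}|$, where bucket sizes are measured at the start of the round under discussion. Splitting $v$ costs at most $\sigma_v$.

We use three immediate facts.
\begin{enumerate}
\item[(a)] Buckets are disjoint, and a bucket never gains elements. Distinct nodes have distinct intervals. The nodes in one layer of the tree have non-overlapping intervals, and so do the nodes active in one round.
\item[(b)] The inversions of $J_v$ are exactly the pairs $(x,y)\in X_u\times X_{u'}$ with $y<x$, since both conditions say that $u<y<x<u'$ with alternating colors. So, given the earlier rounds, an active $v$ hits with probability
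\[
p_v=\frac{q_v}{|X_u||X_{u'}|}\qquad(p_v=0\text{ if }q_v=0),
\]
and if it hits, its pair is a uniformly random inversion of $J_v$. A node hits at most once.
\item[(c)] An inactive subproblem on the backbone has no inversions. In particular, the final buckets together with their representatives are the stripes.
\end{enumerate}
Adjacent subproblems share a sample, so their hits may be correlated. We never assume otherwise.

\subsubsection{The refinement tree}

\begin{lemma}[Height]\label{lem:height}
With probability at least $1-1/(2N)$, the refinement tree has at most $h=\lceil28\ln N\rceil+1$ layers.
\end{lemma}

\begin{proof}
For a node $v=(u,u')$ with $a$ red and $b$ blue elements between $u$ and $u'$, let $\varphi(v)=(ab)^3$. Condition on the earlier rounds and on $v$ hitting with some pair $(x,y)$. By symmetry assume that $u$ is red.

Given $x$, the element $y$ is uniform among the $s\le b$ blue elements between $u$ and $x$. The number of these below $y$ has third moment at most $\frac1s\sum_{j=0}^{s-1}j^3\le b^3/4$, and so does the number above $y$. These two numbers are the blue counts of $(u,y)$ and $(y,x)$, whose red counts are at most $a$. Likewise, given $y$, the element $x$ is uniform among the red elements between $y$ and $u'$. So the red count of $(x,u')$ has third moment at most $a^3/4$, while its blue count is at most $b$. Each of the three children therefore has expected $\varphi$-value at most $\varphi(v)/4$.

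Let $\Phi_d$ be the sum of $\varphi$ over the nodes of depth $d$. Summing the above over all nodes and rounds gives $\E\Phi_{d+1}\le\frac34\E\Phi_d$, and $\Phi_0\le N^6$. A node that splits has $\varphi\ge1$. Hence some node of depth $h-1$ splits with probability at most $(3/4)^{h-1}N^6\le N^{-2}\le1/(2N)$.
\end{proof}

\begin{lemma}[Accounting over the Tree]\label{lem:tree}
If the tree has at most $h$ layers, then
\[
\sum_v(w_v+\sigma_v)\le6h\OPT+2h^2N,
\]
where each $\sigma_v$ may be measured in any round in which $v$ is active.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:inv}, applied to each layer, gives $\sum_vw_v\le6h\OPT$.

Every endpoint of a node is a sentinel or was created by a split. The buckets of the sentinels start with $N$ elements in total. The two buckets created by splitting $(u,u')$ consist of elements between $u$ and $u'$, so the splits in one layer create buckets of total size at most $N$. The last layer has no splits. Thus the initial bucket sizes of all endpoints sum to at most $hN$. Buckets never grow, and a representative is an endpoint of at most two nodes per layer. Hence $\sum_v\sigma_v\le2h\cdot hN$.
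\end{proof}

\subsubsection{Handling spill-in}

Call an active node $v=(u,u')$ \emph{affected} in a round if more than half of $X_u$, or more than half of $X_{u'}$, lies outside $J_v$. An unaffected node satisfies
\begin{equation}\label{eq:unaffected}
|X_u||X_{u'}|\le4P_v .
\end{equation}
The next lemma is all we need to know about affected nodes.

\begin{lemma}[Spill-in Forces Pivoting]\label{lem:spill}
If $v$ is affected, then a subproblem $v'$ adjacent to $v$ on the backbone is active and has $p_{v'}\sigma_{v'}\ge1/2$.
\end{lemma}

\begin{proof}
By symmetry, assume that $Z=X_u\setminus J_v$ contains more than half of $X_u$. The elements of $Z$ are below $u$, so $u$ has a predecessor $u^-$ on the backbone. Let $v'=(u^-,u)$. Every $z\in Z$ has the color of $u$, so $\ell(u^-)<\ell(z)\le\ell(u)-2$. Pick any element $x$ of the stripe $S_{\ell(u)-1}$, which is nonempty. Then $u^-<z<x<u$ for every $z\in Z$, and so $q_{v'}\ge|Z|>|X_u|/2$. By (c) the subproblem $v'$ is active, and by (b)
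\[
p_{v'}\sigma_{v'}\ \ge\ \frac{q_{v'}}{|X_{u^-}||X_u|}\cdot|X_{u^-}|\ \ge\ \frac12 .\qedhere
\]
\end{proof}

\subsubsection{Putting everything together: Proof of Theorem~\ref{thm:main}}

Let $T$ be the number of pairs $(v,t)$ such that node $v$ is active in round $t$. Step~1 costs at most $T$ in total. So does Step~2, since it spends less on a node than that node's age. Define
\[
Y_t=\sum_{v\text{ hits in round }t}(w_v+\sigma_v).
\]
Step~3 costs at most $\sum_tY_t$. The total cost is therefore at most $2T+\sum_tY_t$, and it remains to bound $T$ in terms of $\sum_tY_t$.

\medskip\noindent\textit{Verifying nodes.}
Say that an active node is \emph{verifying} in a round if it is unaffected and $q_v=0$. By~\eqref{eq:unaffected}, Step~2 finishes a verifying node whose age exceeds $4P_v$. So $v$ is verifying in at most $4P_v+1$ rounds. The nodes with $q_v=0$ have distinct intervals of the form $[i,i+1]$, and $k\le N+1$. By Lemma~\ref{lem:ver}, verifying nodes contribute at most $4V+k\le7\OPT$ to $T$.

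\medskip\noindent\textit{All other nodes.}
Let $K_t$ be the number of active nodes that are not verifying in round $t$. Let $\E_t$ denote expectation given the earlier rounds, which determine $K_t$. Then
\[
\E_tY_t=\sum_{v\text{ active}}p_vw_v+\sum_{v\text{ active}}p_v\sigma_v .
\]
By~\eqref{eq:unaffected}, each unaffected node with $q_v>0$ contributes $P_v/(|X_u||X_{u'}|)\ge1/4$ to the first sum. By Lemma~\ref{lem:spill}, each affected node has a neighbor that contributes at least $1/2$ to the second sum, and a node has at most two neighbors. Therefore
\begin{equation}\label{eq:drift}
\E_tY_t\ge K_t/4 .
\end{equation}

\medskip\noindent\textit{Concentration.}
The active nodes have non-overlapping intervals, and each bucket belongs to at most two of them. By Lemmas~\ref{lem:ver} and~\ref{lem:inv}, $0\le Y_t\le6\OPT+2N\le M$, where $M=10\OPT$. Since $e^{-y}\le1-y/2$ for $y\in[0,1]$, inequality~\eqref{eq:drift} gives
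\[
\E_t\,e^{-Y_t/M}\le1-\frac{K_t}{8M}\le e^{-K_t/(8M)} .
\]
Applying this round by round shows that $\E\exp\bigl(\sum_t(K_t/8-Y_t)/M\bigr)\le1$. By Markov's inequality, with probability at least $1-1/(2N)$,
\begin{equation}\label{eq:tail}
\sum_tK_t\le8\sum_tY_t+8M\ln(2N).
\end{equation}

With probability at least $1-1/N$, both~\eqref{eq:tail} and the conclusion of Lemma~\ref{lem:height} hold. Each node hits at most once, so Lemma~\ref{lem:tree} then gives $\sum_tY_t\le6h\OPT+2h^2N$ with $h=O(\log N)$. As $T\le7\OPT+\sum_tK_t$, the total cost is at most
\[
14\OPT+17\sum_tY_t+16M\ln(2N)=O\bigl(\OPT\log N+N\log^2N\bigr).
\]
The second bound in Theorem~\ref{thm:main} follows from $N\le2\OPT$. \qed

\begin{remark}
Changing the constants in Lemma~\ref{lem:height} and~\eqref{eq:tail} lowers the failure probability to $N^{-2}$. The cost never exceeds $O(N^3)$, so the bound of Theorem~\ref{thm:main} also holds in expectation.
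\end{remark}

\begin{thebibliography}{99}

\bibitem{abc} P.~Afshani, J.~Barbay, and T.~M. Chan. Instance-optimal geometric algorithms. \emph{J. ACM}, 64(1):3:1--3:38, 2017.

\bibitem{alon} N.~Alon, M.~Blum, A.~Fiat, S.~Kannan, M.~Naor, and R.~Ostrovsky. Matching nuts and bolts. In \emph{SODA}, pages 690--696, 1994.

\bibitem{dm} M.~Daliri and L.~Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.

\bibitem{devroye} L.~Devroye. A note on the height of binary search trees. \emph{J. ACM}, 33(3):489--498, 1986.

\bibitem{freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3(1):100--118, 1975.

\bibitem{gjitcs} M.~Goswami and R.~Jacob. An algorithm for bichromatic sorting with polylog competitive ratio. In \emph{ITCS}, LIPIcs 287, pages 56:1--56:17, 2024. arXiv:2311.05773.

\bibitem{gj} M.~Goswami and R.~Jacob. On instance-optimal algorithms for a generalization of nuts and bolts and generalized sorting. In \emph{APPROX/RANDOM}, article 23, 2024. arXiv:2211.04601.

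\bibitem{hkk} Z.~Huang, S.~Kannan, and S.~Khanna. Algorithms for the generalized sorting problem. In \emph{FOCS}, 2011.

\bibitem{jwzz} S.~H.-C. Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang. Algorithms for the generalized poset sorting problem. In \emph{ICALP}, LIPIcs 297, article 92, 2024. arXiv:2304.01623.

\bibitem{kms} J.~Koml\'os, Y.~Ma, and E.~Szemer\'edi. Matching nuts and bolts in $O(n\log n)$ time. \emph{SIAM J. Discrete Math.}, 11(3):347--372, 1998.

\bibitem{rawlins} G.~J.~E. Rawlins. \emph{Compared to What? An Introduction to the Analysis of Algorithms}. Computer Science Press, 1992.

\bibitem{yao} A.~C.-C. Yao. Probabilistic computations: Toward a unified measure of complexity. In \emph{FOCS}, pages 222--227, 1977.

\end{thebibliography}

\end{document}
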